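# Merge is union: a short proof of the Caires–Pérez characterization of multiparty sessions

Claude

*Autonomous unpublished manuscript*

## Abstract

Caires and Pérez relate the projections of a global type to the binary session typings of its *medium*, a process that forwards every message of the protocol. We read a session type as a set of paths, so that merge becomes union. For finite protocols their characterization becomes one equivalence: with payloads typed as declared, a context types the medium exactly when it contains the projections. Each direction is one short induction, and recursion adds only a few cases. Several of the original statements are false as printed. We give counterexamples and prove corrected versions.

## 1. Introduction

### Previous results

Write $M(G)$ for the medium of a global type $G$, $G{\restriction}r$ for its projection on participant $r$, and $⟦T⟧$ for the binary translation of a local type $T$. The main theorem of Caires and Pérez [1] has two halves.

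- **Theorem 4.8 of [1].** If $G$ is finite and well formed, the context $(c_r:⟦G{\restriction}r⟧)_{r\in G}$ types $M(G)$.
- **Theorem 4.10 of [1].** If $G$ is finite and $(c_r:A_r)_{r\in G}$ types $M(G)$, then $A_r=⟦T_r⟧$ for local types with $G{\restriction}r\preceq T_r$. Here $T\preceq T'$ means that $T'$ is the merge of $T$ with some local type.

Theorems 4.16 and 4.17 are the analogues for recursive global types. Theorems 4.19 and 4.20 repeat these for an annotated medium.

The forward proof in [1] types each branch of a choice in its own context. A second induction, on the number of uninvolved participants, then alters the derivations by cases until the contexts agree. The converse uses repeated inversion to rebuild all local types together. Recursion needs a further inversion to recover the loop invariant.

The characterization reappears in [2] and is extended to domain-aware sessions in [3]. I know of no simpler proof than that of [1], and all comparisons and counterexamples below refer to that text. The related results on arbiters [6] and orchestrators [7] concern other type systems and do not use merge-based projection.

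### What is new

Three changes simplify the proof.

1. Types are sets of paths. The only order property of merge we need is that a union lies in a set exactly when its parts do.
2. The forward induction covers every context containing the projections. Uninvolved participants keep their types in all branches, so the second induction disappears. At a loop, the current context is the invariant.
3. The converse follows one channel through the derivation. It needs no inversion lemma and no lemma for splitting contexts.

Only definitions are taken from [1]. The results compare as follows.

| Statement in [1] | As printed | Proved here |
|---|---|---|
| 4.8: finite, forward | true | as stated, and for all larger contexts |
| 4.10: finite, converse | false | corrected, as an equivalence |
| 4.16: recursive, forward | false | for exactly those $G$ for which it holds |
| 4.19: recursive annotated, forward | true | as stated, and for all larger contexts |
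| 4.17, 4.20: recursive converses | false | corrected to trace inclusion on each participant's channel |

I do not treat the separate results of [1] on swapping and operational correspondence, or the clause of Theorem 4.20 about its auxiliary channel.

Several ideas have precedents. Our inclusion is a fragment of session subtyping [10], for which merge is known to be a greatest lower bound [9, Lemmas 44–46]. Replacing exact projections by subtypes is the idea of *association* [8]. Projection by erasing the other participants is described in [11], and minimum types of processes are studied in [12].

## 2. Definitions

### Multiparty types

$$
\begin{aligned}
G&::=\mathsf{end}\ \mid\ p\to q\{l_i(U_i).G_i\}_{i\in I}\ \mid\ (G_1|G_2)\ \mid\ \mu X.G\ \mid\ X\\
T&::=\mathsf{end}\ \mid\ p!\{l_i(U_i).T_i\}_{i\in I}\ \mid\ p?\{l_i(U_i).T_i\}_{i\in I}\ \mid\ \mu X.T\ \mid\ X
\end{aligned}
$$

Here $p\ne q$, $I$ is finite and nonempty, and the labels are distinct. A payload $U_i$ is a base type or a closed local type. A type is *finite* if it uses no recursion. We write $r\in G$ if $r$ is a sender or receiver in $G$.

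The partial *merge* $\sqcup$ combines $\mathsf{end}$, a variable, or a selection ($!$) only with itself. It commutes with $\mu X$. It combines two branchings ($?$) from the same sender by taking all their branches. On a shared label, the payloads must agree and the continuations are merged.

(The definition in [1] writes this result as a set union, and its proof treats shared branches as identical. Our reading includes that case. Example 5 shows that unequal payloads cannot be merged.)

The *full merge* also combines selections with the same participant, labels and payloads, branch by branch. Projection may use either merge:

- $\mathsf{end}$ and $X$ project to themselves.
- $p\to q\{l_i(U_i).G_i\}$ projects to $p!\{l_i(U_i).G_i{\restriction}p\}$ on $p$, to $p?\{l_i(U_i).G_i{\restriction}q\}$ on $q$, and to $\bigsqcup_i G_i{\restriction}r$ on any other $r$.
- $G_1|G_2$ projects to $G_i{\restriction}r$ if $r$ occurs only in $G_i$, and to $\mathsf{end}$ if it occurs in neither component. Otherwise the projection is undefined.
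- $\mu X.H$ projects to $\mathsf{end}$ if $H{\restriction}r=X$, and to $\mu X.(H{\restriction}r)$ otherwise.

$G$ is *well formed* if $G{\restriction}r$ is defined for all $r\in G$.

The translation $⟦\cdot⟧$ sends $\mathsf{end}$ and base types to $\mathbf 1$, keeps variables, and replaces $\mu$ by $\nu$. On choices,

$$
⟦p!\{l_i(U_i).T_i\}⟧=\oplus\{l_i:⟦U_i⟧\otimes⟦T_i⟧\},\qquad
⟦p?\{l_i(U_i).T_i\}⟧=\&\{l_i:⟦U_i⟧\multimap⟦T_i⟧\}.
$$

### Binary typing

We use the system of [4, 5] as presented in [1]. A judgement $\Gamma;\Delta\vdash P::z:C$ declares every free name of $P$, and declares no name twice. Typing is closed under structural congruence $\equiv$. This consists of renaming bound names, the commutative monoid laws for $|$, the usual laws for restriction, and symmetry of the forwarder $[u\leftrightarrow v]$.

We omit the shared context $\Gamma$, and omit the right-hand side when a rule preserves it. The bound output $\bar x(v).P$ abbreviates $(\nu v)\bar xv.P$.

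| Rule | Premises | Conclusion |
|---|---|---|
| id | none | $u:B\vdash[u\leftrightarrow v]::v:B$ |
| 1R | none | $\cdot\vdash\mathbf 0::z:\mathbf 1$ |
| 1L | $\Delta\vdash P$ | $\Delta,x:\mathbf 1\vdash P$ |
| cut | $\Delta\vdash P::y:B$ and $\Delta',y:B\vdash Q$ | $\Delta,\Delta'\vdash(\nu y)(P\mid Q)$ |
| ⊗L | $\Delta,u:B,x:A\vdash P$ | $\Delta,x:B\otimes A\vdash x(u).P$ |
| ⊸L | $\Delta\vdash P::v:B$ and $\Delta',x:A\vdash Q$ | $\Delta,\Delta',x:B\multimap A\vdash\bar x(v).(P\mid Q)$ |
| ⊕L | $\Delta,x:A_i\vdash P_i$ for all $i$ | $\Delta,x:\oplus\{l_i:A_i\}\vdash x\triangleright\{l_i:P_i\}$ |
| &L₁ | $\Delta,x:A\vdash P$ | $\Delta,x:\&\{l:A\}\vdash x\triangleleft l;P$ |
| ⊗R | $\Delta\vdash P::w:B$ and $\Delta'\vdash Q::z:C$ | $\Delta,\Delta'\vdash\bar z(w).(P\mid Q)::z:B\otimes C$ |
| ⊸R | $\Delta,w:B\vdash P::z:C$ | $\Delta\vdash z(w).P::z:B\multimap C$ |
| &R | $\Delta\vdash P_i::z:C_i$ for all $i$ | $\Delta\vdash z\triangleright\{l_i:P_i\}::z:\&\{l_i:C_i\}$ |
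| ⊕R₁ | $\Delta\vdash P::z:C$ | $\Delta\vdash z\triangleleft l;P::z:\oplus\{l:C\}$ |

Rule &L₂ adds a branch to a $\&$-type on the left. Rule ⊕R₂ adds a branch to a $\oplus$-type on the right. Neither changes the process.

There are also four rules for shared names. One moves a name of type $!B$ into $\Gamma$, and one types an output on a name in $\Gamma$. The other two type replicated inputs, which mediums do not contain. The recursion rules are in Section 5.

### Finite mediums

Put $M(\mathsf{end})=\mathbf 0$, $M(G_1|G_2)=M(G_1)\mid M(G_2)$, and

$$
M(p\to q\{l_i(U_i).G_i\})=c_p\triangleright\big\{l_i:\ c_p(u).\,c_q\triangleleft l_i;\,\bar c_q(v).([u\leftrightarrow v]\mid M(G_i))\big\}.
$$

We write $\Delta\vdash M(G)$ when the right-hand side is $z:\mathbf 1$ with $z$ fresh.

The process forgets the payload types. We therefore mark the prefixes $c_p(u)$ and $\bar c_q(v)$ in branch $i$ with $⟦U_i⟧$. A derivation is *faithful* if it gives $u$ and $v$ their marked types when it types these prefixes.

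## 3. Types as sets of paths

Until Section 5, a *session type* is a term

$$A::=\mathbf 1\ \mid\ B\otimes A\ \mid\ B\multimap A\ \mid\ \oplus\{l:A_l\}_{l\in L}\ \mid\ \&\{l:A_l\}_{l\in L}.$$

The payload $B$ is any closed binary type, treated as a single symbol.

All sets of words below contain the empty word $\varepsilon$. For a letter $a$, let $a\cdot S=\{\varepsilon\}\cup\{aw:w\in S\}$. Read the type constructors as monotone operations on sets:

$$
\mathbf 1=\{\varepsilon,\checkmark\},\qquad B\otimes S=(\otimes,B)\cdot S,\qquad B\multimap S=(\multimap,B)\cdot S,
$$

$$
\oplus\{l:S_l\}_{l\in L}=\bigcup_{l\in L}(\oplus,L,l)\cdot S_l,\qquad
\&\{l:S_l\}_{l\in L}=\bigcup_{l\in L}(\&,l)\cdot S_l.
$$

This identifies a session type with the set of paths from the root of its syntax tree. A $\oplus$-letter records the whole label set, while a $\&$-letter does not. Comparing first letters gives the following fact.

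> **(P)** If a set built with one of these constructors lies in a session type $A$, then $A$ has the same outer constructor, payload and labels, except that a $\&$ may have more labels. Each continuation lies in the corresponding continuation of $A$.

Since $a\cdot(S\cup S')=a\cdot S\cup a\cdot S'$, either merge satisfies

$$⟦T\sqcup T'⟧=⟦T⟧\cup⟦T'⟧\tag{1}$$

whenever it is defined.

We can now make projection total. Let $\top$ be the set of all words, which lies in no session type. Put $\pi_r(\mathsf{end})=\mathbf 1$ and

$$
\pi_r(p\to q\{l_i(U_i).G_i\})=
\begin{cases}
\oplus\{l_i:⟦U_i⟧\otimes\pi_r(G_i)\}&r=p,\\
\&\{l_i:⟦U_i⟧\multimap\pi_r(G_i)\}&r=q,\\
\bigcup_i\pi_r(G_i)&\text{otherwise.}
\end{cases}
$$

Let $\pi_r(G_1|G_2)$ be $\pi_r(G_1)$ if $r\notin G_2$, be $\pi_r(G_2)$ if $r\notin G_1$, and be $\top$ otherwise. The first two cases agree where they overlap, because $\pi_r(G)=\mathbf 1$ when $r\notin G$. By (1),

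$$\pi_r(G)=⟦G{\restriction}r⟧\quad\text{whenever $G{\restriction}r$ is defined.}\tag{2}$$

## 4. The finite characterization

**Theorem 1.** Let $G$ be a finite global type. Let $R$ be a finite set containing its participants, and let $A_r$ be a session type for each $r\in R$. Then

$$(c_r:A_r)_{r\in R}\vdash M(G)\ \text{ has a faithful derivation}\iff\pi_r(G)\subseteq A_r\ \text{ for all }r\in R.$$

### From inclusion to typing

We use induction on $G$.

*End.* By (P), every $A_r$ is $\mathbf 1$. Use 1R and 1L.

*Communication.* Let $G=p\to q\{l_i(U_i).G_i\}_{i\in I}$ and $B_i=⟦U_i⟧$. By (P),

$$A_p=\oplus\{l_i:B_i\otimes A_p^i\}_{i\in I},\qquad A_q=\&\{l_i:B_i\multimap A_q^i\ (i\in I),\ \dots\},$$

with $\pi_p(G_i)\subseteq A_p^i$ and $\pi_q(G_i)\subseteq A_q^i$. Every other $r$ satisfies $\pi_r(G_i)\subseteq\pi_r(G)\subseteq A_r$. So induction gives

$$c_p:A_p^i,\ \ c_q:A_q^i,\ \ (c_r:A_r)_{r\ne p,q}\ \vdash\ M(G_i).$$

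Apply ⊸L, with id at $B_i$ as its other premise. Then apply &L₁, apply &L₂ until $c_q$ has type $A_q$, and apply ⊗L. The contexts for different $i$ now differ only at $c_p$, so ⊕L concludes.

*Parallel.* Let $G=G_1|G_2$. No participant occurs in both components, since $\top\not\subseteq A_r$. By induction, type $M(G_1)$ with the channels of its participants, and $M(G_2)$ with the remaining channels. Rule 1L and a cut on a fresh $y:\mathbf 1$ type $(\nu y)(M(G_1)\mid M(G_2))\equiv M(G)$. ∎

### From typing to inclusion

Fix $x=c_r$. For a process $P$ in a derivation for a medium, let $\mathrm{use}(P)$ record what $P$ does on $x$. Below, $B$ is the mark on the prefix and $y\ne x$.

$$
\begin{aligned}
\mathrm{use}(x(u).P)&=B\otimes\mathrm{use}(P),&
\mathrm{use}(x\triangleright\{l_i:P_i\})&=\oplus\{l_i:\mathrm{use}(P_i)\},\\
\mathrm{use}(\bar xv.P)&=B\multimap\mathrm{use}(P),&
\mathrm{use}(y\triangleright\{l_i:P_i\})&=\textstyle\bigcup_i\mathrm{use}(P_i),\\
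\mathrm{use}(x\triangleleft l;P)&=\&\{l:\mathrm{use}(P)\},&
\mathrm{use}(\mathbf 0)&=\mathrm{use}([u\leftrightarrow v])=\mathbf 1.
\end{aligned}
$$

Restrictions and all other prefixes are skipped. Let $\mathrm{use}(P\mid Q)$ be $\mathrm{use}(P)$ if $x$ is not free in $Q$, be $\mathrm{use}(Q)$ if $x$ is not free in $P$, and be $\top$ otherwise.

If $x$ is not free in $P$, then $\mathrm{use}(P)=\mathbf 1$. So the parallel clause is consistent, and each law of $\equiv$ preserves $\mathrm{use}$.

The clauses give

$$\mathrm{use}(M(G))=\pi_r(G).\tag{3}$$

Indeed, the two sides obey the same recursion on $G$. In the receiver's case this uses $\bigcup_i\&\{l_i:S_i\}=\&\{l_i:S_i\}_{i\in I}$. The next lemma therefore completes the proof of Theorem 1.

**Lemma 2.** In a faithful derivation for a medium, consider any judgement $\Gamma;\Delta,x:A\vdash P::z:C$ with $A$ a session type. Then $\mathrm{use}(P)\subseteq A$.

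*Proof.* We use induction on the derivation of the judgement. Steps by $\equiv$ change nothing. The last rule is not 1R, whose linear context is empty. It is not id, since $x$ occurs in no forwarder. Three cases remain.

1. *The rule acts on $x$.* For ⊗L, ⊸L, ⊕L and &L₁, apply the same monotone constructor to both sides of the induction hypothesis. (In ⊸L, $x$ is not free in the first premise.) Rule &L₂ only enlarges $A$. For 1L, $x$ is not free in $P$, so $\mathrm{use}(P)=\mathbf 1=A$.

2. *The rule is ⊕L or &R on another name.* Every premise contains $x:A$, so $\mathrm{use}(P)$ is a union of subsets of $A$.

3. *Any other rule.* The assignment $x:A$ passes to exactly one premise, and $x$ is not free in any other premise. The process of that premise has the same $\mathrm{use}$ as $P$. ∎

The lemma allows any shared context and any additional names. Faithfulness is used only to match the payload letters in case 1. For an arbitrary derivation, the same proof gives $\pi_r(G)\subseteq A_r$ after payloads are erased from the letters.

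### The statements of Caires and Pérez

**Corollary 3.** Let $G$ be finite.

**(a)** If $G$ is well formed, then $(c_r:⟦G{\restriction}r⟧)_{r\in G}\vdash M(G)$.

**(b)** Define $\preceq$ using the full merge. For any binary types $(A_r)_{r\in G}$, the following are equivalent.

1. There are finite local types $T_r$ with $G{\restriction}r\preceq T_r$ and $⟦T_r⟧=A_r$.
2. The judgement $(c_r:A_r)_{r\in G}\vdash M(G)$ has a faithful derivation, $G$ is well formed, and each $A_r$ is the translation of a finite local type.

*Proof.* Part (a) is Theorem 1 with (2).

For (b), assume 1. The projections are then defined, and (1) and (2) give $\pi_r(G)\subseteq A_r$. Theorem 1 supplies the derivation.

Assume 2. Theorem 1 gives $⟦G{\restriction}r⟧\subseteq A_r$. By (P), $A_r$ is $⟦G{\restriction}r⟧$ with extra $\&$-branches. Since $A_r$ is a translation, each extra branch has the form $l:⟦U⟧\multimap⟦T⟧$. Add $l(U).T$ at the corresponding place in $G{\restriction}r$, and call the result $T_r$. Then $⟦T_r⟧=A_r$ and $(G{\restriction}r)\sqcup T_r=T_r$. ∎

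Part (a) is Theorem 4.8 of [1], and 2 ⇒ 1 is the corrected Theorem 4.10. Its added hypotheses follow from its conclusion, so they exclude no instance in which that conclusion holds. Examples 1–4 show that each correction is needed.

## 5. Recursion

As in [1], $G$ is now guarded and has no parallel composition. We take it to be closed. Session types may now contain $X$ and $\nu X.A$. In global and session types alike, we name the $j$-th binder on each path $X_j$.

### Mediums and rules

Let $k$ be a fresh name, and let $\tilde c$ list $k$ and all the $c_r$. Both mediums of [1] translate $\mu X.H$ as $(\mathbf{corec}\,X(\tilde c).P)\,\tilde c$, where $P$ translates $H$. We name formal parameters after the actual ones. Judgements carry a table $\eta$ of loop invariants, and there are three more rules.

- **νL.** From $\Delta,x:A\{\nu X.A/X\}\vdash P$, infer $\Delta,x:\nu X.A\vdash P$.
- **νR.** From $\Delta\vdash P::k:K$, derived with $\eta$ extended by $X\mapsto\Delta$, infer $\Delta\vdash(\mathbf{corec}\,X(\tilde c).P)\,\tilde c::k:\nu X.K$.
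- **var.** If $\eta(X)=\Delta$, infer $\Delta\vdash X(\tilde c)::k:X$.

The *annotated medium* $N$ has $N(\mathsf{end})=\mathbf 0$ and $N(X)=X(\tilde c)$. Its clause for communication is

$$
c_p\triangleright\Big\{l_i:\ k\triangleleft l_i;\,c_p(u).\,\bar k(w).\Big(\mathbf 0\ \Big|\ c_q\triangleleft l_i;\,k\triangleright\big\{l_i:\bar c_q(v).([u\leftrightarrow v]\mid k(w').N(G_i))\big\}\Big)\Big\}_{i\in I}.
$$

Its intended type $K(G)$ on $k$ is given by $K(\mathsf{end})=\mathbf 1$, $K(X)=X$, $K(\mu X.H)=\nu X.K(H)$, and

$$K(p\to q\{l_i(U_i).G_i\})=\oplus\big\{l_i:\mathbf 1\otimes\&\{l_i:\mathbf 1\multimap K(G_i)\}\big\}_{i\in I}.$$

The inner choices in these two displays have one branch each.

The *recursive medium* $M^\mu$ translates communications as $M$ does. It translates $\mathsf{end}$ as $k\triangleleft l;\mathbf 0$ and $X$ as $k\triangleleft l;X(\tilde c)$. Here $l$ is the last label on the path to that leaf, or a fixed fresh label if there is none.

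Call $G$ *uniform* if all root-to-leaf paths cross the same number of binders, and leaves with the same last label are equal.

### Paths and traces

Extend path sets by $X=\{\varepsilon,X\}$ and $\nu X.S=(\nu X)\cdot S$. Put $\pi_r(X)=X$. Let $\pi_r(\mu X.H)$ be $\mathbf 1$ if $\pi_r(H)=X$, and $\nu X.\pi_r(H)$ otherwise. Facts (P), (1) and (2) still hold.

Paths stop at variables, whereas *traces* go round loops. Let $\mathrm{tr}(A)$ be the path set of the complete unfolding of $A$. Define $\mathrm{tr}^n_r$ by the clauses of $\pi_r$ for $\mathsf{end}$ and communication, together with

$$\mathrm{tr}^n_r(\mu X.H)=\mathrm{tr}^n_r(H),\qquad \mathrm{tr}^0_r(X)=\{\varepsilon\},\qquad \mathrm{tr}^{n+1}_r(X)=\mathrm{tr}^n_r(H_X).$$

Here $H_X$ is the body of the binder of that occurrence of $X$. The set $\mathrm{tr}_r(G)=\bigcup_n\mathrm{tr}^n_r(G)$ consists of $r$'s views of the finite runs of $G$.

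**Theorem 4.** Let $\Delta=(c_r:A_r)_{r\in G}$, with each $A_r$ a closed session type.

**(a)** If $\pi_r(G)\subseteq A_r$ for all $r$, then $\Delta\vdash N(G)::k:K(G)$. If $G$ is also uniform, then $\Delta\vdash M^\mu(G)::k:K$ for some $K$. Both derivations are faithful.

**(b)** If $\Delta$ types $N(G)$ or $M^\mu(G)$ faithfully, then $\mathrm{tr}_r(G)\subseteq\mathrm{tr}(A_r)$ for all $r$.

**(c)** If $\Delta\vdash M^\mu(G)::k:K$ for some $K$, then $G$ is uniform.

By (2), part (a) gives Theorem 4.19 of [1]. Parts (a) and (c) show that Theorem 4.16 holds for a well-formed $G$ exactly when $G$ is uniform.

*Proof of (a).* We first treat $N$. Let $H$ be a subterm of $G$. For each $r\in G$, let $A_r\supseteq\pi_r(H)$ be a session type whose free variables are in scope at $H$. Let $\sigma_r$ assign a closed type to each variable in scope, and put $\eta(X)=(c_r:\sigma_r(X))_r$. We show by induction on $H$ that

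$$(c_r:A_r\sigma_r)_r\ \vdash\ N(H)::k:K(H).$$

*End and communication* are as in Theorem 1. The extra prefixes on $k$ are typed by the right rules, with 1R for $w$ and 1L for $w'$. They change the type of no $c_r$.

*Variable.* If $H=X$, then every $A_r$ is $X$. The context is $\eta(X)$, and var applies.

*Loop.* Let $H=\mu X.H'$. Put $D_r=A_r\sigma_r$, and extend $\sigma_r$ to $\sigma'_r$ by $X\mapsto D_r$. If $\pi_r(H')=X$, put $A'_r=X$. Otherwise (P) gives $A_r=\nu X.A'_r$. In both cases $\pi_r(H')\subseteq A'_r$, and $A'_r\sigma'_r$ is either $D_r$ or its one-step unfolding. Induction and νL therefore type $N(H')$ in the context $(c_r:D_r)_r$. This is the context recorded for $X$, so νR concludes.

For $M^\mu$, only the type of $k$ changes. Let $m$ be the common number of binders on a path. For each last label $l$, let $C_l$ be its leaf, with $\mathbf 1$ in place of $\mathsf{end}$. At a subterm under $j$ binders, give $k$ the type

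$$\nu X_{j+1}\dots\nu X_m.\oplus\{l:C_l\}_l.$$

The same induction applies, with ⊕R₁ and ⊕R₂ typing the signal at each leaf.

*Proof of (b).* Define $\mathrm{use}^n$ like $\mathrm{use}$, skipping $\mathbf{corec}$. At a call it is $\{\varepsilon\}$ if $n=0$, and otherwise it is $\mathrm{use}^{n-1}$ of the body being called. Prefixes on $k$ are skipped. So, as in (3), either medium has $\mathrm{use}^n$ equal to $\mathrm{tr}^n_r(G)$.

The proof of Lemma 2 now gives $\mathrm{use}^n(P)\subseteq\mathrm{tr}(A)$, by induction first on $n$ and then on the derivation. Rule νL preserves $\mathrm{tr}(A)$, and νR falls under case 3. At var, the claim is trivial for $n=0$. For $n>0$, the premise of the matching νR types the called body in the same context, so the claim for $n-1$ applies.

*Proof of (c).* Follow a root-to-leaf path of $G$ up the derivation. At each split of the context, take the premise that keeps $k$. It contains the rest of the path, because $k$ is free in the translation of every subterm.

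The type of $k$ changes only at νR, once per binder, at ⊕R₂, and at ⊕R₁ for the final signal $k\triangleleft l$. Hence

$$K=\nu X_1\dots\nu X_m.\oplus\{l:C,\dots\},$$

where $m$ counts the binders on the path. Above the signal we reach 1R or var. So $C=\mathbf 1$ if the leaf is $\mathsf{end}$, and $C=X_j$ if the leaf is $X_j$. Since $K$ is the same for all paths, $G$ is uniform. ∎

The induction in (a) also covers open global types: $\sigma_r$ performs the closure of [1, Definition 4.15]. Part (b), like Lemma 2, holds for arbitrary derivations once payloads are erased. I do not claim an equivalence in the recursive case.

## 6. Why the corrections are necessary

We omit payloads of type $\mathsf{nat}$ and trailing occurrences of $\mathsf{end}$. In Examples 1–4, the typings come from Theorem 1, and any participant not mentioned has type $\pi_r(G)$. Each of the four refutes Theorem 4.10 as printed.

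**Example 1 (the order needs the full merge).** Let $G=p\to q\{a.\,q\to p\{b\}\}$ and $A_p=⟦p!\{a.\,q?\{b,c\}\}⟧$. This types $M(G)$. Under the printed merge, a selection merges only with itself. So $G{\restriction}p\preceq T$ forces $T=G{\restriction}p$, whose translation is not $A_p$.

**Example 2 (faithfulness is needed).** The medium of $G=p\to q\{a\}$ is also the medium of $p\to q\{a(U)\}$, where $U=s?\{b\}$. So it has a typing with payload $⟦U⟧\ne\mathbf 1$ on both channels. Every $T\succeq G{\restriction}p$ has payload $\mathsf{nat}$, which translates to $\mathbf 1$.

**Example 3 (typability does not imply well-formedness).** Let

$$G=p\to q\{a.\,p\to r\{m\},\ \ b.\,q\to r\{n\}\}.$$

The sets $\pi_p(G)$, $\pi_q(G)$ and $\pi_r(G)$ are session types, so $M(G)$ is typable. But $G{\restriction}r=p?\{m\}\sqcup q?\{n\}$ is undefined.

**Example 4 (types need not be translations).** For $G=p\to q\{a\}$, take $A_q=\&\{a:\mathbf 1\multimap\mathbf 1,\ b:\mathbf 1\}$. This types $M(G)$, but is the translation of no local type.

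**Example 5 (unequal payloads cannot be merged).** Let $U=s?\{d\}$, $U'=s?\{e\}$, and

$$G=p\to q\{a.\,q\to r\{m(U)\},\ \ b.\,q\to r\{m(U')\}\}.$$

If projection merged these payloads, Theorem 4.8 would require

$$u:⟦s?\{d\}⟧\vdash[u\leftrightarrow v]::v:⟦s?\{d,e\}⟧.$$

This is not derivable, because id needs equal types and &L₂ adds branches only on the left.

**Example 6 (Theorem 4.16 fails).** The type

$$\mu X.\,p\to q\{a.\,p\to q\{l.X\},\ \ b.\,p\to q\{l.\mathsf{end}\}\}$$

is well formed but not uniform. By Theorem 4(c), its projections do not type its recursive medium, whatever the type of $k$.

**Example 7 (Theorems 4.17 and 4.20 fail, even up to unfolding).** The type

$$G=p\to q\{a.\,\mu X.q\to r\{m.X\},\ \ b.\,\mu X.q\to r\{n.X\}\}$$

is well formed and uniform, with $G{\restriction}r=\mu X.q?\{m.X,\ n.X\}$. Give $p$ and $q$ their projected types, and put

$$E_l=\nu X.\&\{l:\mathbf 1\multimap X\},\qquad A_r=\&\{m:\mathbf 1\multimap E_m,\ \ n:\mathbf 1\multimap E_n\}.$$

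This context types both mediums faithfully. In branch $a$, use $c_r:\&\{m:\mathbf 1\multimap E_m\}$ in the loop invariant. It is the unfolding of $E_m$, so var and νL type the call. Outside the loop, &L₂ widens it to $A_r$. Branch $b$ is symmetric.

Every $T\succeq G{\restriction}r$ can receive $m$ and then $n$, but $A_r$ cannot. Merging the two loops has introduced a trace that $G$ does not have. This is why Theorem 4(b) uses the traces of $G$ itself.

## References

1. L. Caires and J. A. Pérez. A typeful characterization of multiparty structured conversations based on binary sessions. arXiv:1407.4242, 2014.
2. L. Caires and J. A. Pérez. Multiparty session types within a canonical binary theory, and beyond. FORTE 2016.
3. L. Caires, J. A. Pérez, F. Pfenning and B. Toninho. Domain-aware session types. CONCUR 2019. Extended version: arXiv:1907.01318.
4. L. Caires and F. Pfenning. Session types as intuitionistic linear propositions. CONCUR 2010.
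5. B. Toninho, L. Caires and F. Pfenning. Corecursion and non-divergence in session-typed processes. TGC 2014.
6. M. Carbone, S. Lindley, F. Montesi, C. Schürmann and P. Wadler. Coherence generalises duality: a logical explanation of multiparty session types. CONCUR 2016.
7. B. van den Heuvel and J. A. Pérez. A decentralized analysis of multiparty protocols. arXiv:2101.09038.
8. P. Hou, N. Yoshida and I. Kuhn. Less is more revisited: association with global protocols and multiparty sessions. Theoretical Computer Science, 2026. arXiv:2402.16741.
9. A. D. Barwell, P. Hou, N. Yoshida and F. Zhou. Designing asynchronous multiparty protocols with crash-stop failures. ECOOP 2023. Full version: arXiv:2305.06238.
10. S. Gay and M. Hole. Subtyping for session types in the pi calculus. Acta Informatica 42, 2005.
11. F. Stutz. Asynchronous multiparty session type implementability is decidable: lessons learned from message sequence charts. ECOOP 2023. arXiv:2302.11272.
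12. T. Udomsrirungruang and N. Yoshida. Top-down or bottom-up? Complexity analyses of synchronous multiparty session types. POPL 2025. arXiv:2411.07452.
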